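\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\DeclareMathOperator{\dist}{dist}

\title{High order Bellman equations can be solved\\ in polynomially many operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that solves a high order Bellman equation of size $N$ to relative error $\epsilon$ using $N^{O(1)}((\log\log\kappa)^2+\log\log(1/\epsilon))$ arithmetic operations and root extractions, where $\kappa$ measures the range of the solution. The dependence on $\kappa$ and $\epsilon$ is exponentially better than that of convex programming, and no diagonal dominance is needed. For rational data, polynomially many operations therefore suffice to find an \emph{exactly} optimal policy and to decide whether a Z-tensor is a (strong) M-tensor. In the Turing model, we prove that finding an optimal policy is polynomial time equivalent to PosSLP, the problem of deciding whether an integer given by a straight-line program is positive. Our main tool is a sharp global estimate for Newton's method: each step replaces the logarithmic error $E$ by at most $E-\log(1+E)$, whatever the order, dimension and conditioning of the tensors. As an application, we bound the number of Newton steps for ``optimize then discretize'' schemes independently of the mesh.
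\end{abstract}

\section{Introduction}

This paper concerns the computational cost of the problem
\begin{equation}\label{eq:bellman}
\text{find a positive }u\in\R^n\text{ such that }\min_{P\in\cP}\left\{A(P)u^{m-1}-b(P)\right\}=0,
\end{equation}
introduced by Azimzadeh and Bayraktar \cite{AB} under the name \emph{high order Bellman equation}. Each $A(P)$ is a Z-tensor of order $m\ge2$ and dimension $n$, each $b(P)$ is a positive vector, and a policy $P$ makes one of finitely many choices independently in every row (see Section~\ref{sec:prelim}). A policy is \emph{optimal} if $A(P)u^{m-1}=b(P)$ at the solution $u$.

For $m=2$, \eqref{eq:bellman} is a linear program, and linear programming is now known to be strongly polynomial \cite{OpenAI}. For $m>2$, \eqref{eq:bellman} includes the numerical schemes of \cite{AB} and the multilinear systems of Ding and Wei \cite{DW}. It also includes the recognition of strong M-tensors, which is used to test polynomials for positive definiteness \cite{DQW,ZQZ}.

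Two difficulties arise when $m>2$. First, the solution can have exponentially many digits. For example, the system of order three
\begin{equation}\label{eq:example}
u_0^2=1,\qquad u_k^2-2u_{k-1}u_n=1\quad(1\le k\le n)
\end{equation}
has a positive solution with $u_n\ge2^{2^n-1}$ (Remark~\ref{rem:example}). Second, even under strict diagonal dominance, the values of two policies can agree to exponentially many digits without being equal (Section~\ref{sec:hard}). A method whose cost is polynomial in the number of digits therefore takes exponential time. Our goal is a method whose cost is polynomial in the \emph{logarithm} of that number.

An \emph{operation} is an addition, subtraction, multiplication, division or comparison of real numbers, or the extraction of a square root or an $(m-1)$-th root. The input lists the nonzero entries of $A$ and $b$ for each row and each choice available in that row. Its size $N$ is $m$ times the number of entries listed, so $|\cP|$ can be exponential in $N$. We write $\lg$ for the logarithm to base two.

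\begin{theorem}\label{thm:main}
Suppose \eqref{eq:bellman} has a solution $u$. Let $\kappa\ge4$ satisfy $u_i^{m-1}\le\kappa$ and $b_i(P)/a_{i\cdots i}(P)\ge1/\kappa$ for all $i$ and $P$. Given $0<\epsilon\le1/4$, a deterministic algorithm, which is not told $\kappa$, computes $\tilde u$ with $u\le\tilde u\le(1+\epsilon)u$ in
\[
N^{O(1)}\left((\lg\lg\kappa)^2+\lg\lg(1/\epsilon)\right)
\]
operations.
\end{theorem}

This is fast enough to answer exact questions. Recall that $\PosSLP$ asks whether an integer, given by a program that builds it from $1$ by additions, subtractions and multiplications, is positive. Polynomial time with a $\PosSLP$ oracle has the same power as polynomial time with exact rational arithmetic at unit cost \cite{ABKM}.

\begin{theorem}\label{thm:exact}
For rational data of bit length $L$, each of the following tasks can be carried out in $L^{O(1)}$ operations, and also in polynomial time on a Turing machine with a $\PosSLP$ oracle:
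\begin{enumerate}[label=(\roman*)]
\item Decide whether \eqref{eq:bellman} has a solution. If it does, find an optimal policy, and compare any $u_i$ with a given rational number.
\item Decide whether a Z-tensor is a strong M-tensor, and whether it is an M-tensor.
\end{enumerate}
Conversely, finding an optimal policy is $\PosSLP$-hard, even if $m=3$, there are only two policies, and both tensors are strictly diagonally dominant M-tensors.
\end{theorem}

A symmetric Z-tensor $A$ of even order is positive definite exactly when it is a strong M-tensor \cite{ZQZ}. It is positive semidefinite exactly when $A+tI$ is positive definite for all $t>0$, that is, when $A$ is an M-tensor. Hence we obtain:

\begin{corollary}
Positive definiteness and positive semidefiniteness of rational symmetric Z-tensors of even order are decidable in polynomial time with a $\PosSLP$ oracle.
\end{corollary}

These results should be compared with the following guarantee.

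\begin{proposition}[{\cite[Section 5.2]{AB}}]
If every $A(P)$ is a weakly chained diagonally dominant M-tensor, then \eqref{eq:bellman} has a unique solution, and policy iteration finds it after solving at most $|\cP|$ tensor equations exactly.
\end{proposition}

For a single tensor equation, globally and locally quadratically convergent Newton methods are known \cite{HLQZ,LXG}, with constants that depend on the tensor. Akian, Gaubert, Grand-Cl\'ement and Guillaud \cite{AGGG} and Friedland and Gaubert \cite{FG} approximate nonlinear spectral radii in polynomial time by convex programming in logarithmic coordinates. Applied to \eqref{eq:bellman}, that approach leads to bounds polynomial in $\log(\kappa/\epsilon)$. For the exact questions in Theorem~\ref{thm:exact}, we know of no earlier general method beyond the decision procedures of real algebraic geometry.

The closest work in spirit is that of Etessami, Stewart and Yannakakis on \emph{probabilistic} polynomial systems. They use quadratic convergence to make exact decisions in the unit cost model \cite{ESY1}, and they give a generalized Newton method for the corresponding Bellman equations \cite{ESY2}. Their analysis rests on a singly exponential bound for an inverse Jacobian. We instead prove an estimate that involves no condition number at all (Theorem~\ref{thm:newton}). We then use it to build a separation oracle whose margin is an absolute constant, however thin the feasible region is (Lemma~\ref{lem:probe}).

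Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:newton} analyzes Newton's method. Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Sections~\ref{sec:proof} and~\ref{sec:exact}. Section~\ref{sec:application} treats schemes from stochastic control, and Appendix~\ref{app} supplies the solver for order two that we use as a subroutine.

\section{Preliminaries}\label{sec:prelim}

Inequalities, products, quotients, extrema and logarithms of vectors are taken coordinatewise, and $u^{[t]}=(u_1^t,\ldots,u_n^t)$. For a tensor $A=(a_{i_1\cdots i_m})$,
\[
(Au^{m-1})_i=\sum_{i_2,\ldots,i_m}a_{ii_2\cdots i_m}u_{i_2}\cdots u_{i_m}.
\]
The spectral radius $\rho(A)$ is the largest modulus of a complex $\lambda$ for which $Ax^{m-1}=\lambda x^{[m-1]}$ has a nonzero complex solution. The identity tensor is denoted by $I$.

\begin{definition}[\cite{DQW,ZQZ}]
A \emph{Z-tensor} is a tensor with no positive off-diagonal entry. It is an \emph{M-tensor} if it equals $sI-B$ with $B$ nonnegative and $s\ge\rho(B)$, and a \emph{strong M-tensor} if this holds with $s>\rho(B)$.
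\end{definition}

\begin{proposition}[{\cite[Theorem 3]{DQW}}]\label{prop:semi}
A Z-tensor $A$ is a strong M-tensor if and only if $Au^{m-1}>0$ for some $u>0$.
\end{proposition}

The policy set is a product $\cP=\cP_1\times\cdots\times\cP_n$ of disjoint, finite, nonempty sets of \emph{choices}. Row $i$ of $A(P)$ and of $b(P)$ depends only on $P_i$. If some diagonal entry is nonpositive, then \eqref{eq:bellman} has no solution. Otherwise we divide each row by its diagonal entry, which does not change the solutions. Put $d=m-1$ and $v=u^{[d]}$. For $J=(j_1,\ldots,j_d)$, let
\[
g_J(v)=(v_{j_1}\cdots v_{j_d})^{1/d},\qquad \bar g_J(v)=(v_{j_1}+\cdots+v_{j_d})/d.
\]
Then \eqref{eq:bellman} becomes
\begin{equation}\label{eq:fixed}
v=F(v),\qquad F_i(v)=\max_{\alpha\in\cP_i}f_\alpha(v),\qquad f_\alpha(v)=b_\alpha+\sum_J\beta_{\alpha J}\,g_J(v),
\end{equation}
where $b_\alpha>0$ and $\beta_{\alpha J}\ge0$. Only these sign conditions are used below. A positive vector $v$ is a \emph{supersolution} if $v\ge F(v)$ and a \emph{subsolution} if $v\le F(v)$.

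\begin{lemma}[Comparison]\label{lem:comparison}
If \eqref{eq:fixed} has a supersolution, then it has a unique positive solution $v^*$, and $v\le v^*\le w$ for every subsolution $v$ and supersolution $w$.
\end{lemma}
\begin{proof}
The map $F$ is continuous and nondecreasing. If $w$ is a supersolution, the iterates $F^k(0)$ increase and stay below $w$, so they converge to a positive solution. Now let $v$ be a subsolution, and suppose $t=\max_jv_j/w_j=v_i/w_i$ exceeds one. Since each $b_\alpha$ is positive, $v_i\le F_i(tw)<tF_i(w)\le tw_i$, a contradiction. Thus $v\le w$, which gives the remaining claims.
\end{proof}

\begin{rem}\label{rem:example}
In \eqref{eq:example}, take $t_n=1$ and $t_{k-1}=t_k^2/4$. A large multiple of $t^{[2]}$ is a supersolution, so a solution $u$ exists. It satisfies $u_{k-1}/u_n\le(u_k/u_n)^2/2$, whence $1/u_n\le2^{1-2^n}$.
\end{rem}

We need two algorithmic tools. The first is the basic step of the ellipsoid method.

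\begin{proposition}[{\cite[Section 3.1]{GLS}}]\label{prop:ellipsoid}
Let $n\ge2$. Given an ellipsoid in $\R^n$ with center $x$ and a vector $\zeta\ne0$, one can compute in $O(n^2)$ operations an ellipsoid that contains all points $w$ of the first with $\zeta^\top(w-x)\ge0$, and whose volume is at most $e^{-1/(2n+2)}$ times as large.
\end{proposition}

\begin{proposition}\label{prop:linear}
Let $c_\alpha>0$ and $p_{\alpha j}\ge0$ be real numbers with $c_\alpha+\sum_jp_{\alpha j}\le1$. The solution of
\begin{equation}\label{eq:linear}
x_i=\max_{\alpha\in\cP_i}\Big\{c_\alpha+\sum_jp_{\alpha j}x_j\Big\},\qquad1\le i\le n,
\end{equation}
can be computed with a number of field operations and comparisons that is polynomial in the number of choices.
\end{proposition}

We do not claim Proposition~\ref{prop:linear} as new, since for rational data it is a special case of strongly polynomial linear programming \cite{OpenAI}. Our coefficients are irrational, however, and we need an algorithm that touches them only through field operations and comparisons. Appendix~\ref{app} gives a direct proof.

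\section{Newton's method}\label{sec:newton}

Let $v$ be a supersolution. For $\alpha\in\cP_i$, define
\[
\pi_{\alpha0}=b_\alpha/v_i,\qquad\pi_{\alpha J}=\beta_{\alpha J}\,g_J(v)/v_i.
\]
These weights have sum $f_\alpha(v)/v_i\le1$, and for any positive $x$,
\begin{equation}\label{eq:scaled}
f_\alpha(vx)/v_i=\pi_{\alpha0}+\sum_J\pi_{\alpha J}\,g_J(x).
\end{equation}
Linearizing at $x=(1,\ldots,1)$ replaces each geometric mean by an arithmetic mean.

\begin{definition}
The \emph{Newton iterate} of $v$ is $\cN(v)=vx$, where $x$ solves
\begin{equation}\label{eq:newton}
x_i=\max_{\alpha\in\cP_i}\Big\{\pi_{\alpha0}+\sum_J\pi_{\alpha J}\,\bar g_J(x)\Big\},\qquad1\le i\le n.
\end{equation}
\end{definition}

Equation \eqref{eq:newton} has the form \eqref{eq:linear}, so a Newton step costs $N^{O(1)}$ operations. The variables $u^{[m-1]}$ are used for single tensor equations in \cite{HLQZ}. Keeping the maximum while linearizing the rest follows \cite{HK,ESY2}. What is new is the estimate below, stated in terms of the \emph{logarithmic error}
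\[
E(v)=\max_i\log(v_i/v_i^*).
\]

\begin{theorem}\label{thm:newton}
If $v$ is a supersolution, then $\cN(v)$ is a supersolution, $v^*\le\cN(v)\le v$, and
\begin{equation}\label{eq:rate}
E(\cN(v))\le E(v)-\log(1+E(v)).
\end{equation}
\end{theorem}
\begin{proof}
Equation \eqref{eq:newton} is an instance of \eqref{eq:fixed} with $d=1$, and $(1,\ldots,1)$ is a supersolution of it. By Lemma~\ref{lem:comparison}, it has a unique positive solution $x$, and $x\le1$. Since $g_J\le\bar g_J$, \eqref{eq:scaled} shows that $vx$ is a supersolution of \eqref{eq:fixed}. Hence $v^*\le vx\le v$.

Write $E=E(v)$ and $w=v^*/v\in[e^{-E},1]^n$. Define
\[
\psi(t)=\frac1{1+E}\begin{cases}e^Et,&0\le t\le e^{-E},\\1+E+\log t,&e^{-E}\le t\le1.\end{cases}
\]
This function is concave and increasing, $\psi(0)=0$, $\psi(1)=1$, and $\psi(t)\le e^Et/(1+E)$. Let $z_j=\psi(w_j)$. Because $\psi$ is affine in $\log t$ on $[e^{-E},1]$, we have
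\[
\bar g_J(z)=\psi(g_J(w))\qquad\text{for every }J.
\]
Fix $\alpha\in\cP_i$. Apply Jensen's inequality with weight $\pi_{\alpha0}$ at $1$, weight $\pi_{\alpha J}$ at $g_J(w)$, and the remaining weight at $0$. Together with \eqref{eq:scaled}, this gives
\[
\pi_{\alpha0}+\sum_J\pi_{\alpha J}\,\bar g_J(z)\le\psi\Big(\pi_{\alpha0}+\sum_J\pi_{\alpha J}\,g_J(w)\Big)=\psi\big(f_\alpha(v^*)/v_i\big)\le\psi(w_i)=z_i.
\]
So $z$ is a supersolution of \eqref{eq:newton}, and therefore $x\le z\le e^Ew/(1+E)$. Multiplying by $v$ yields \eqref{eq:rate}.
\end{proof}

\begin{corollary}\label{cor:steps}
Let $v$ be a supersolution with $v\le2^kv^*$, where $k\ge0$ is an integer, and let $0<\epsilon\le1$. After $k+\lceil\lg\lg(4/\epsilon)\rceil$ Newton steps, the iterate lies between $v^*$ and $(1+\epsilon)v^*$.
\end{corollary}
\begin{proof}
While $E\ge1$, each step lowers $E$ by at least $\log2$, so $E\le1$ after $k$ steps. Since $E-\log(1+E)\le E^2/2$, another $j$ steps give $E\le2\cdot2^{-2^j}$. This is at most $\epsilon/2\le\log(1+\epsilon)$ once $2^{2^j}\ge4/\epsilon$.
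\end{proof}

\begin{rem}[Sharpness]
For no $E>0$ can \eqref{eq:rate} be improved, even with $m=3$ and one policy. Let $w_k=e^{-E(n-k)/n}$ for $0\le k\le n$, let $0<\tau<1$, and take
\[
f_0=(1-\tau)e^{-E/n}v_1+\tau w_0,\qquad f_k=(1-\tau)\sqrt{v_{k-1}v_{k+1}}+\tau w_k\ \ (0<k<n),\qquad f_n=1.
\]
Then $v^*=w$, and $(1,\ldots,1)$ is a supersolution with error $E$. As $\tau\downarrow0$, its Newton iterate tends to the vector $x$ that is affine in $k$ and satisfies $x_n=1$ and $x_0=e^{-E/n}x_1$. Thus $x_0=1/(1+n(e^{E/n}-1))$, and $\log(x_0/w_0)\to E-\log(1+E)$ as $n\to\infty$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to find a supersolution close to $v^*$. The logarithms of the supersolutions form a convex set. That set can be too thin for a direct use of the ellipsoid method, which would need a number of steps proportional to $\log\kappa$. We avoid this by solving a local obstacle problem to very high accuracy at each query point.

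Call an integer $R\ge2$ \emph{adequate} if \eqref{eq:fixed} has a solution $v^*\le2^R$ and $b_\alpha\ge2^{-R}$ for all $\alpha$. In that case $y^*=\lg v^*$ lies in $[-R,R]^n$. Adding the equation $v_{n+1}=1$ if necessary, we assume $n\ge2$.

\subsection{A separation oracle with constant margin}

For $y\in\mathbb Z^n$ and $S\subset\{1,\ldots,n\}$, consider the auxiliary equation
\begin{equation}\label{eq:aux}
v_i=2^{y_i+5}\quad(i\in S),\qquad v_i=\max\{2^{y_i},F_i(v)\}\quad(i\notin S).
\end{equation}
It has the form \eqref{eq:fixed}, because a constant is a choice whose coefficients $\beta_{\alpha J}$ vanish. For a positive vector $v$ and a row $i$, pick $\alpha\in\cP_i$ with $f_\alpha(v)=F_i(v)$ and set
\begin{equation}\label{eq:p}
p_{ij}=\frac{v_j}{f_\alpha(v)}\,\frac{\partial f_\alpha}{\partial v_j}(v).
\end{equation}
These numbers are nonnegative, and $\sum_jp_{ij}=1-b_\alpha/f_\alpha(v)<1$. The ratio $f_\alpha(z)/f_\alpha(v)$ is a convex combination of $1$ and the numbers $g_J(z/v)$. The weighted AM--GM inequality therefore gives
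\begin{equation}\label{eq:logconvex}
\lg\frac{f_\alpha(z)}{f_\alpha(v)}\ge\sum_jp_{ij}\lg\frac{z_j}{v_j}\qquad\text{for all }z>0.
\end{equation}

\begin{algorithm}[ht]
\caption{A separation oracle for \eqref{eq:fixed}}
\begin{algorithmic}[1]
\Procedure{Probe}{$y,R$}
\State $S\gets\{1,\ldots,n\}$ and $v\gets2^{y+5}$
\While{some $i\in S$ has $F_i(v)\le v_i$}
\State Remove one such $i$ from $S$
\State Apply $5+\lceil\lg(2R+3)\rceil$ Newton steps for \eqref{eq:aux} to $v$
\EndWhile
\If{$S=\emptyset$} \Return the vector $v$\EndIf
\State $U\gets\{i:v_i>2^{y_i+1}\}$; form $p$ from \eqref{eq:p}; pick $i\in S$
\State Let $h$ be row $i$ of the matrix $(I-p_{UU})^{-1}p_{UU^c}$
\State \Return the \emph{cut} $\zeta$ with $\zeta_i=1$, $\zeta_j=-h_j$ for $j\notin U$, and $\zeta_j=0$ otherwise
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:probe}
Let $R\ge2$ be an integer, and let $y\in\mathbb Z^n$ satisfy $\|y\|_\infty\le R+1$. Then \textsc{Probe} uses $N^{O(1)}\lg R$ operations. It returns either a supersolution $v\le2^{y+5}$ of \eqref{eq:fixed} or a cut $\zeta\ne0$ with $\|\zeta\|_1\le2$. In the second case, if $R$ is adequate, then
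\[
\zeta^\top(y^*-y)\ge4.
\]
\end{lemma}
\begin{proof}
The loop runs at most $n$ times, and powers of two are computed by repeated squaring. This gives the operation count.

Let $\delta=2^{-2R-1}$, and let $v^S$ denote the solution of \eqref{eq:aux}. We claim that, whenever the loop condition is tested, $v$ is a supersolution of \eqref{eq:aux} and
\begin{equation}\label{eq:invariant}
v^S\le v\le(1+\delta)v^S,\qquad v\le2^{y+5}.
\end{equation}
This is clear at the start. It implies $v_i=2^{y_i+5}$ on $S$, so the loop condition ensures that $v$ is still a supersolution after a row leaves $S$. The new solution $v^S$ is at least $2^y$, so $v\le2^5v^S$. Corollary~\ref{cor:steps} then restores \eqref{eq:invariant}.

If $S$ becomes empty, then $v\ge F(v)$, as required. Otherwise, $S\subset U$ and
\begin{equation}\label{eq:almost}
v_k\le(1+\delta)F_k(v)\qquad\text{for all }k\in U.
\end{equation}
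For $k\in S$, this holds because the loop has ended. For $k\in U\setminus S$, \eqref{eq:invariant} gives $v_k\le(1+\delta)\max\{2^{y_k},F_k(v)\}$, and $v_k>2^{y_k+1}$ rules out the first term.

The row sums of $p$ are less than one. Hence $(I-p_{UU})^{-1}$ exists and is nonnegative, $h\ge0$, and $\sum_jh_j\le1$. In particular, $\|\zeta\|_1\le2$.

Now let $R$ be adequate. For $\alpha\in\cP_k$,
\[
f_\alpha(2v^*)=2f_\alpha(v^*)-b_\alpha\le2v_k^*-b_\alpha\le(1-\delta)\,2v_k^*\le2v_k^*/(1+\delta).
\]
Put $e=\lg(2v^*/v)$. For $k\in U$, take $\alpha$ as in \eqref{eq:p}. Combining the last display with \eqref{eq:almost} and \eqref{eq:logconvex},
\[
e_k\ge\lg\frac{f_\alpha(2v^*)}{f_\alpha(v)}\ge\sum_jp_{kj}e_j.
\]
Multiplying these inequalities by $(I-p_{UU})^{-1}$ yields $e_i\ge\sum_{j\notin U}h_je_j$. Finally, $e_i=y_i^*-y_i-4$ because $i\in S$, while $e_j\ge y_j^*-y_j$ for $j\notin U$.
\end{proof}

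\subsection{Locating the solution}

\begin{lemma}\label{lem:search}
There is a procedure \textsc{Search}$(R)$ that uses $N^{O(1)}(\lg R)^2$ operations and either fails or returns a supersolution $v\le2^{R+6}$. If $R$ is adequate, it returns a supersolution $v\le2^{6n}v^*$.
\end{lemma}
\begin{proof}
Start with the ball of radius $n(R+1)$ about the origin. Apply Proposition~\ref{prop:ellipsoid} a number of times just exceeding $(2n+2)n\lg(n(R+1))$. At a center $x$, choose $\zeta$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $|x_i|>R+1$ for some $i$, let $\zeta$ be $-\operatorname{sign}(x_i)$ times the $i$-th unit vector.
\item Otherwise, find $y=\lfloor x\rfloor$ by bisection and call \textsc{Probe}$(y,R)$. If it returns a cut, use that cut.
\item If it returns a supersolution, record the supersolution and let $\zeta=-(1,\ldots,1)$.
\end{enumerate}
Return the coordinatewise minimum of the recorded vectors, and fail if there are none. The minimum is a supersolution because $F$ is nondecreasing. The operation count and the bound $2^{R+6}$ follow from Lemma~\ref{lem:probe}.

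Let $R$ be adequate, and let $K=y^*+[-1,1]^n$. The initial ball contains $K$ and has volume at most $(2n(R+1))^n$. The final ellipsoid therefore has volume less than $2^n$, so some step discards a point $w\in K$. A step of type (a) cannot do so. Neither can a step of type (b), since
\[
\zeta^\top(w-x)\ge4-2\|w-y^*\|_\infty-2\|x-y\|_\infty\ge0.
\]
The step is thus of type (c), and $\sum_jy_j\le\sum_jx_j<\sum_jw_j\le\sum_jy_j^*+n$. The recorded vector satisfies $v^*\le v\le2^{y+5}$, so $y_j-y_j^*\ge-5$ for every $j$. It follows that $y_i-y_i^*\le n+5(n-1)$ for every $i$. Hence $v\le2^{6n}v^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run \textsc{Search}$(R)$ for $R=2,4,16,256,\ldots$, squaring $R$ each time and skipping values with $2^{-R}>\min_\alpha b_\alpha$. Stop at the first success. This occurs no later than the first $R\ge\lg\kappa$, so $R\le(\lg\kappa)^2$. The total cost is $N^{O(1)}(\lg\lg\kappa)^2$.

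The supersolution found shows that $R+6$ is adequate. Hence \textsc{Search}$(R+6)$ returns a supersolution that is at most $2^{6n}v^*$. By Corollary~\ref{cor:steps}, another $6n+\lceil\lg\lg(4/\epsilon)\rceil$ Newton steps produce $v$ with $v^*\le v\le(1+\epsilon)v^*$. Return $\tilde u=v^{[1/d]}$.
\end{proof}

\section{Exact solutions}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. The data are rational and have bit length $L$. Since each tensor entry is listed with its $m$ indices, $m,n,N=O(L)$.

\subsection{Upper bounds}

We use the following consequence of effective quantifier elimination.

\begin{proposition}[{\cite[Theorem 14.16]{BPR}}]\label{prop:qe}
Let $X=\{t\in\R:\exists u\in\R^n\ \Psi(t,u)\}$, where $\Psi$ is a Boolean combination of sign conditions on integer polynomials of degree at most $m$ and coefficient bit length at most $\tau$. Every boundary point of $X$ is a root of a nonzero integer polynomial with coefficient bit length $\tau m^{O(n)}$. In particular, every nonzero boundary point $t$ satisfies $|\lg|t||\le\tau m^{O(n)}$.
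\end{proposition}

The next lemma removes root extractions. Its idea goes back to Tiwari \cite{Tiwari}.

\begin{lemma}\label{lem:simulate}
If an algorithm performs $L^{O(1)}$ operations on a rational input of bit length $L$, then the outcomes of its comparisons can be computed in polynomial time with a $\PosSLP$ oracle.
\end{lemma}
\begin{proof}
Let $T=L^{O(1)}$ bound the number of operations, including those that build the input from $0$ and $1$ and a subtraction before each comparison. Every number computed is algebraic of degree at most $m^T$. Its logarithmic Weil height $\mathrm h$ is at most $2^T$, because a field operation on $x$ and $y$ gives height at most $\mathrm h(x)+\mathrm h(y)+\log2$ and roots do not increase height. A nonzero algebraic number satisfies $|\log|x||\le\deg(x)\,\mathrm h(x)$ \cite[Section 1.5]{BG}. So all nonzero numbers computed have modulus in $[1/\Lambda,\Lambda]$, where $\Lambda=2^{2^k}\ge4$ for some $k=L^{O(1)}$.

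Run the algorithm on rational approximations, computing each root to error $\Lambda^{-4T-2}$. While all errors are at most $\Lambda^{-2}$, comparison with $\pm1/(2\Lambda)$ reveals the true sign of each number, including whether it is zero. An operation then multiplies the error bound by at most $\Lambda^4$. By induction, the errors never exceed $\Lambda^{-2}$.

To approximate a root, bisect on its binary exponent, then bisect until the relative error is at most $1/(2m)$, and finish with $O(k+\log T)$ scalar Newton steps. The whole computation uses polynomially many rational operations and comparisons, so it can be simulated with a $\PosSLP$ oracle \cite{ABKM}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:exact}]
By Lemma~\ref{lem:simulate}, it suffices to count operations.

(i) Let $r>0$ be the given rational number. If the solution $u$ exists, it is the only point satisfying a Boolean combination of polynomial sign conditions. Each of the numbers
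\begin{equation}\label{eq:gaps}
v_i^*,\qquad v_i^*-f_\alpha(v^*)\ \ (\alpha\in\cP_i),\qquad v_i^*-r^d
\end{equation}
is a polynomial in $u$. Proposition~\ref{prop:qe} gives $\Lambda=2^{2^k}$, with $k$ a fixed polynomial in $L$, such that each of these numbers is zero or has modulus in $[1/\Lambda,\Lambda]$. We may also assume that $b_\alpha\ge1/\Lambda$ for all $\alpha$.

Thus a solution exists if and only if \textsc{Search}$(2^k)$ succeeds. If it does, compute $v$ with $v^*\le v\le(1+\epsilon)v^*$ for $\epsilon=\Lambda^{-2}/4$. Since $f_\alpha(v^*)\le f_\alpha(v)\le(1+\epsilon)f_\alpha(v^*)$, replacing $v^*$ by $v$ changes each number in \eqref{eq:gaps} by at most $\epsilon\Lambda=1/(4\Lambda)$. This determines all their signs. A policy is optimal exactly when each of its choices satisfies $f_\alpha(v^*)=v_i^*$.

(ii) By Proposition~\ref{prop:semi} and Lemma~\ref{lem:comparison}, a Z-tensor $A$ is a strong M-tensor if and only if $Au^{m-1}=(1,\ldots,1)$ has a positive solution. This is decided by (i).

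Next, the set of $t$ for which $A+tI$ is a strong M-tensor is a half-line $(t_0,\infty)$, and $A$ is an M-tensor if and only if $t_0\le0$. To check the nontrivial direction, write $A=sI-B$ with $B\ge0$. If $u>0$ and $Bu^{m-1}<(s+t)u^{[m-1]}$, then $\rho(B)<s+t$, as one sees from the row in which an eigenvector $x$ maximizes $|x_i|/u_i$.

By Propositions~\ref{prop:semi} and~\ref{prop:qe}, either $t_0\le0$ or $t_0>1/\Lambda$, with $\Lambda$ of the same form as before. It is therefore enough to test whether $A+\Lambda^{-1}I$ is a strong M-tensor. This tensor is built by repeated squaring in $L^{O(1)}$ operations. Its entries have bit length $2^{L^{O(1)}}$, so Proposition~\ref{prop:qe} still bounds the solution by $2^{2^{L^{O(1)}}}$, and the test in (i) applies.
\end{proof}

\subsection{Hardness}\label{sec:hard}

As in the reductions of \cite{EY,TV}, we simulate a program by monotone equations. Here a signed number is stored as the difference of two unknowns. Squares are obtained from the gap between two means,
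\begin{equation}\label{eq:gap}
D(p,q)=\frac{p+q}2-\sqrt{pq}=\frac{(p-q)^2}{2(\sqrt p+\sqrt q)^2}.
\end{equation}

\begin{proof}[Proof of the hardness assertion in Theorem \ref{thm:exact}]
Let $X_0=1,X_1,\ldots,X_T$ be the values of a straight-line program. Replacing its output $X$ by $2X-1$, we may assume $X_T\ne0$. All values have modulus at most $M=2^{2^T}$.

We build an equation \eqref{eq:fixed} with $d=2$ in layers. The first layer consists of the constants $2$ and $1$. Every later unknown equals $1/2$ plus one half of a convex combination of terms $\sqrt{v_jv_k}$ from the preceding layer, where $j=k$ is allowed. All unknowns then lie in $[1,2]$, and the difference between the largest and smallest value in a layer never increases.

First apply the map $(p,q)\mapsto(\frac12+\frac{p+q}4,\ \frac12+\frac{\sqrt{pq}}2)$ a total of $2T+2$ times. By \eqref{eq:gap}, each application replaces $p-q$ by a positive number that is at most $(p-q)^2/16$. We reach a pair whose difference $\omega$ satisfies $0<\omega\le2^{-2^{2T+3}}$. Every later layer lies in an interval of length $\omega$.

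At stage $t$, we have pairs $(p_r,q_r)$ for $0\le r\le t$ such that
\[
p_r-q_r=s_t\tilde X_r,\qquad s_t>0,\qquad|\tilde X_r-X_r|\le\xi_t\le1.
\]
Initially $s_0=\omega$ and $\xi_0=0$. Each of $X_0,\ldots,X_{t+1}$ can be written as a product $\ell(X)\ell'(X)$, where $\ell$ is a signed sum of at most two of $X_0,\ldots,X_t$ and $\ell'$ is one of them. (Use $\ell'=X_0$ for sums, differences and copies.) For each such product, put $\lambda_\pm=\ell\pm\ell'$.

In the next layer, let $P_\pm$ be $1/2$ plus $1/6$ of a sum of three unknowns. The sum contains $p_r$ for each term $+X_r$ of $\lambda_\pm$ and $q_r$ for each term $-X_r$, and is padded with $p_0$ if necessary. Define $Q_\pm$ with the roles of $p_r$ and $q_r$ exchanged and the same padding. Then $P_\pm-Q_\pm=s_t\lambda_\pm(\tilde X)/6$. If $\mu\ge1$ is the smallest value in this layer, \eqref{eq:gap} gives
\[
D(P_\pm,Q_\pm)=\theta_\pm s_{t+1}\lambda_\pm(\tilde X)^2,\qquad s_{t+1}=\frac{s_t^2}{288\mu},\qquad1-\omega\le\theta_\pm\le1.
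\]
In the following layer, create the pair
\[
p=\frac12+\frac14\Big(\frac{P_++Q_+}2+\sqrt{P_-Q_-}\Big),\qquad q=\frac12+\frac14\Big(\sqrt{P_+Q_+}+\frac{P_-+Q_-}2\Big).
\]
Its difference is $s_{t+1}(\theta_+\lambda_+(\tilde X)^2-\theta_-\lambda_-(\tilde X)^2)/4$. Since $\lambda_+^2-\lambda_-^2=4\ell\ell'$, the error of the new pair is at most
\[
|\ell(\tilde X)\ell'(\tilde X)-\ell(X)\ell'(X)|+\tfrac94(M+1)^2\omega\le5M\xi_t+6M^2\omega=:\xi_{t+1}.
\]
By induction, $\xi_t+\omega\le(7M^2)^t\omega$. This is less than one for $t\le T$, because $(7M^2)^T\le2^{2^{2T+2}}$.

Consequently, at the last stage $p_T-q_T$ is nonzero and has the sign of $X_T$. Add one more row, with the two choices $\frac12+\frac12p_T$ and $\frac12+\frac12q_T$. The optimal policy is unique, and it makes the first choice exactly when $X_T>0$. There are $O(T^2)$ rows. Both tensors are Z-tensors with unit diagonal whose off-diagonal entries sum to at least $-1/2$ in each row. They are therefore strictly diagonally dominant, and they are strong M-tensors by Proposition~\ref{prop:semi}.
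\end{proof}

\begin{rem}\label{rem:sqrt}
We do not know whether recognizing M-tensors is $\PosSLP$-hard. It is at least as hard as the sum of square roots problem. Given positive integers $c_1,\ldots,c_n,k$, the tensor with rows $u_i^2-c_iu_0^2$ $(1\le i\le n)$ and $ku_0^2-\sum_iu_0u_i$ is a strong M-tensor if and only if $\sum_i\sqrt{c_i}<k$, by Proposition~\ref{prop:semi}.
\end{rem}

\section{Application to optimal stochastic control}\label{sec:application}

The ``optimize then discretize'' scheme of \cite[Section 6.1]{AB} has the form
\begin{equation}\label{eq:od}
\begin{cases}
\displaystyle\max_\lambda\Big\{\sum_jc_{ij}(\lambda)(u_j-u_i)\Big\}-\eta_iu_i+\frac{\varphi_i}{u_i}=0&\text{at interior nodes},\\
u_i=\bar u_i&\text{at boundary nodes},
\end{cases}
\end{equation}
where $\lambda$ ranges over a finite set, $c_{ij}(\lambda)\ge0$, and $\eta_i,\varphi_i,\bar u_i>0$. Any monotone discretization of the controlled generator, in any space dimension, gives a system of this form. Multiplying the interior equations by $-u_i$ and squaring the boundary conditions turns \eqref{eq:od} into a Bellman equation of order three.

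\begin{corollary}\label{cor:mesh}
Let $\theta_i=\varphi_i/\eta_i$ at interior nodes and $\theta_i=\bar u_i^2$ at boundary nodes. Started from the constant vector $v=\max_i\theta_i$, Newton's method solves \eqref{eq:od} to relative error $\epsilon\le1$ within
\[
\Big\lceil\lg\frac{\max_i\theta_i}{\min_i\theta_i}\Big\rceil+\Big\lceil\lg\lg\frac4\epsilon\Big\rceil
\]
steps, independently of the number of nodes and of the coefficients $c_{ij}(\lambda)$.
\end{corollary}
\begin{proof}
The differences $u_j-u_i$ vanish on constant vectors. Hence the constant $\max_i\theta_i$ is a supersolution and the constant $\min_i\theta_i$ is a subsolution. Apply Lemma~\ref{lem:comparison} and Corollary~\ref{cor:steps}.
\end{proof}

Each step is one classical Bellman equation on the same mesh. In the first test problem of \cite[Section 6.2]{AB}, $\eta=0.04$, $\varphi(x)=(1+x)^2/(4-2x)$ on $[0,1]$, and $\bar u=1$. Thus $1\le\theta_i\le50$. Starting from $v=50$, \eqref{eq:rate} bounds the successive errors by
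\[
3.92,\quad2.33,\quad1.13,\quad0.374,\quad0.0563,\quad1.6\cdot10^{-3},\quad1.3\cdot10^{-6},\quad8.5\cdot10^{-13}.
\]
So seven steps give relative error below $10^{-12}$ on every mesh. The experiments in \cite{AB}, which nest the policy and Newton iterations in the opposite order, also show iteration counts that are insensitive to the mesh.

\section{Summary}

Newton's method for high order Bellman equations obeys a sharp estimate that does not depend on the tensors (Theorem~\ref{thm:newton}). This estimate yields a separation oracle with constant margin (Lemma~\ref{lem:probe}), and hence an algorithm whose cost is doubly logarithmic in both range and accuracy (Theorem~\ref{thm:main}). For rational data, exact solution takes polynomially many operations, and finding an optimal policy is equivalent to $\PosSLP$ (Theorem~\ref{thm:exact}). Our bounds count operations at unit cost. An algorithm finding optimal policies in polynomially many bit operations exists if and only if $\PosSLP$ is in P. We have not tried to reduce the exponent of $N$, which is large, and we leave open whether M-tensor recognition is itself $\PosSLP$-hard (Remark~\ref{rem:sqrt}).

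\appendix
\section{Classical Bellman equations with real data}\label{app}

In this appendix we prove Proposition~\ref{prop:linear}. We use Megiddo's parametric search \cite{Megiddo} and, as in Tardos's method \cite{Tardos}, linear programs with rounded data. Progress is measured by counting coordinates that are known up to a bounded factor, in the spirit of the trapped variables in \cite{Natura}.

We first solve a feasibility problem. There are $\nu=n+1\ge2$ vertices $0,\ldots,n$ and $r$ rows. Row $\alpha$ has a vertex $i(\alpha)$ and weights $q_{\alpha j}\ge0$ for $j\ne i(\alpha)$. We assume that the directed graph with an edge $i(\alpha)\to j$ for each $q_{\alpha j}>0$ is strongly connected. Given $c\in\R^r$, put
\[
(\mathcal Lx)_\alpha=\sum_jq_{\alpha j}(x_{i(\alpha)}-x_j),\qquad\cS=\{\mathcal Lx-c:x\in\R^\nu\},\qquad\cQ=\cS\cap\R^r_+.
\]
We want to find a point of $\cQ$ or to report that $\cQ$ is empty.

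\subsection{Bounds from shortest paths}

For $y\in\R_+^r$, let $\dist_y$ be the shortest path distance when the edge $i(\alpha)\to j$ has length $y_\alpha/q_{\alpha j}$. For $\delta\in\R^r_+$, define
\[
y^0=\delta,\qquad y^{k+1}_\alpha=\delta_\alpha+\sum_jq_{\alpha j}\dist_{y^k}(j,i(\alpha)),\qquad\Phi(\delta)=y^n.
\]
The sequence $y^k$ is nondecreasing. The map $\Phi$ is continuous, nondecreasing and positively homogeneous, and $\Phi(\delta)\ge\delta$. Let $H=\nu^{2\nu}$.

\begin{lemma}\label{lem:phi}
Let $\delta\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $\delta+\mathcal Lx\ge0$, then $\delta+\mathcal Lx\le\Phi(\delta)$. Hence $s\le\Phi(|s'|)$ whenever $s\in\cQ$ and $s'\in\cS$.
\item There is a vector $w$ with $\Phi(\delta)\le H(\delta+\mathcal Lw)$.
\item $\Phi(\Phi(\delta))\le H^2\Phi(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $z_\alpha=\delta_\alpha+\sum_jq_{\alpha j}(x_{i(\alpha)}-x_j)^+$. Then $\delta+\mathcal Lx\le z$, and the hypothesis gives $q_{\alpha j}(x_j-x_{i(\alpha)})\le z_\alpha$ for every $j$. Rank the vertices from $0$ to $n$ in increasing order of $x$. We show by induction that $z_\alpha\le y^k_\alpha$ if $i=i(\alpha)$ has rank $k$.

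For $k=0$, we have $z_\alpha=\delta_\alpha$. For $k>0$, the induction hypothesis shows that, along any edge leaving a vertex of rank less than $k$, $x$ increases by at most the $y^{k-1}$-length of that edge. If $x_j<x_i$, follow a shortest path from $j$ to $i$ until $x$ first reaches $x_i$ or more. This gives $x_i-x_j\le\dist_{y^{k-1}}(j,i)$, so $z_\alpha\le y^k_\alpha$.

For the last assertion, write $s=s'+\mathcal Lx$ and note that $0\le s\le|s'|+\mathcal Lx$.

(ii) Fix $k$ and let $x^{(i)}_j=-\dist_{y^k}(j,i)$. If $i=i(\alpha)$, then $(\mathcal Lx^{(i)})_\alpha=y_\alpha^{k+1}-\delta_\alpha$. For every other $i$, the triangle inequality gives $(\mathcal Lx^{(i)})_\alpha\ge-ny_\alpha^k$. Summing over $i$,
\[
y^{k+1}\le\delta+n^2y^k+\mathcal L\sum_ix^{(i)}.
\]
By induction, $y^k\le\nu^{2k}\delta+\mathcal Lw^k$ for some $w^k$.

(iii) Applying (ii) twice gives $\Phi(\Phi(\delta))\le H^2(\delta+\mathcal Lx)$ for some $x$. The right side is nonnegative, so (i) applies.
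\end{proof}

\subsection{Three subroutines}

Call a procedure \emph{linear} in some of its inputs if its numbers are of two kinds, \emph{scalars} and \emph{forms}, as follows. Those inputs are forms. Forms may only be added, multiplied by scalars, and compared. Scalars may be combined arbitrarily, but they depend on forms only through the outcomes of comparisons. For example, $\Phi$ is computed by a procedure linear in $\delta$. The procedures below are linear in $c$, $\sigma$ and $t$.

\begin{lemma}[Parametric search]\label{lem:param}
Suppose a test is linear in a parameter $t$ and other inputs, and takes at most $T$ operations. Suppose it fails at $t_-$ and passes at $t_+>t_-$. Then a linear procedure finds, in $O(T^2)$ operations, a point $t\in[t_-,t_+]$ that lies in the closures of both the passing and the failing points of $[t_-,t_+]$.
\end{lemma}
\begin{proof}
Simulate the test for an unspecified $t\in(t_-,t_+)$. Each comparison asks for the sign of $a+a't$, where $a$ is a form and $a'$ is a scalar. If $a'\ne0$ and $-a/a'$ lies in the open interval, run the test at that point. Make the point the new $t_+$ if the test passes and the new $t_-$ if it fails. The sign is now constant on the open interval, and the simulation continues. At the end, the outcome of the test is constant on $(t_-,t_+)$. Return $t_-$ if that outcome is a pass and $t_+$ otherwise.
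\end{proof}

\begin{lemma}[Pivoting]\label{lem:pivot}
Given $\sigma\ge0$, one can compute in $r^{O(1)}$ operations a set $D$ of at most $\nu$ rows, a point $\bar s\in\cS$, and a matrix $M$ with columns in the range of $\mathcal L$, such that:
\begin{enumerate}[label=(\roman*)]
\item $s=\bar s+Ms_D$ for all $s\in\cS$, and $|M_{\alpha\beta}|\sigma_\beta\le2^\nu\sigma_\alpha$ for all $\alpha$ and all $\beta\in D$;
\item if some $s\in\cS$ has $|s|\le\sigma$, then $|\bar s|\le2^\nu\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $W$ equal to the range of $\mathcal L$. While $W\ne0$, pick a nonzero $w\in W$ and an index $\beta$ that minimizes $\sigma_\beta/|w_\beta|$ over the support of $w$. Add $\beta$ to $D$. Replace $W$ by its image under $s\mapsto s-(s_\beta/w_\beta)w$, which is $\{s\in W:s_\beta=0\}$. This map sends the box $[-\sigma,\sigma]$ into $[-2\sigma,2\sigma]$.

The composition $\Pi$ of these maps has the form $\Pi s=s-Ms_D$. It annihilates the range of $\mathcal L$, satisfies $(\Pi s)_D=0$, and sends $[-\sigma,\sigma]$ into $[-2^\nu\sigma,2^\nu\sigma]$. Let $\bar s=\Pi(-c)$, so that $\Pi s=\bar s$ on $\cS$. The bound on $M$ follows by applying $\Pi$ to $\sigma_\beta$ times the $\beta$-th unit vector.
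\end{proof}

Fix the constants
\[
C=2^\nu H^2,\qquad K=(r+2)^2,\qquad\theta=(CH^2)^{-K},\qquad\epsilon_0=\theta/(2rH),
\]
all of bit length $r^{O(1)}$. For a set $B$ of rows, let $\sigma^B$ equal $\sigma$ on $B$ and zero elsewhere.

\begin{lemma}[Screening]\label{lem:screen}
Suppose $\emptyset\ne\cQ\subset[0,\sigma]$. In $r^{O(1)}$ operations, one can find either a point of $\cQ$ or a set $B$ of rows such that:
\begin{enumerate}[label=(\roman*)]
\item if $s\in\cQ$ and $s_\alpha\ge\theta\sigma_\alpha>0$, then $\alpha\in B$;
\item $\sigma\not\le\Phi(\sigma^B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pivot}, every point of $\cQ$ equals $s(z)=\bar s+M(\sigma_Dz)$ for some $z\in[0,1]^D$. If $\sigma_\alpha=0$, then $s_\alpha(z)$ vanishes identically, and we ignore row $\alpha$. Otherwise $\phi_\alpha(z)=s_\alpha(z)/\sigma_\alpha$ is affine, with coefficients of modulus at most $2^\nu$. Round these coefficients down by bisection, which only compares forms. This gives affine functions $\phi_\alpha^-$ with rational coefficients of bit length $r^{O(1)}$ such that $\phi_\alpha-\epsilon_0\le\phi_\alpha^-\le\phi_\alpha$ on $[0,1]^D$. Linear programs with these data are solvable in $r^{O(1)}$ bit operations \cite{GLS}.

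If some $z\in[0,1]^D$ has $\phi_\alpha^-(z)\ge0$ for all $\alpha$, return $s(z)\in\cQ$. Otherwise $\sigma\ne0$, and we set
\[
Z=\{z\in[0,1]^D:\phi^-_\alpha(z)\ge-\epsilon_0\text{ for all }\alpha\},\qquad B=\{\alpha:\max\nolimits_Z\phi_\alpha^-\ge\theta-\epsilon_0\}.
\]
Every point of $\cQ$ comes from a point of $Z$, which proves (i).

Suppose (ii) fails. Then $B\ne\emptyset$. Averaging the maximizers over $\alpha\in B$ gives $y\in\cS$ with $y\ge(\theta/r)\sigma^B-\epsilon_0\sigma$. By Lemma~\ref{lem:phi}(ii), $\sigma\le H(\sigma^B+\mathcal Lw)$ for some $w$. Hence
\[
y+(\theta/r)\mathcal Lw\ge\big(\theta/(rH)-\epsilon_0\big)\sigma=\epsilon_0\sigma.
\]
The left side is thus a point $s(z)$ of $\cQ$ with $\phi^-_\alpha(z)\ge0$ for all $\alpha$. This contradicts the case we are in.
\end{proof}

\subsection{The algorithm}

We maintain a vector $\sigma$ with $\cQ\subset[0,\sigma]$ and a set $G$ of rows. Initially $\sigma=\Phi(|c|)$, which is valid by Lemma~\ref{lem:phi}(i), and $G$ contains all rows. For $t\ge0$, let $\tau(t)=\Phi(\delta(t))$, where
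\[
\delta_\alpha(t)=\sigma_\alpha\quad(\alpha\in G),\qquad\delta_\alpha(t)=\min\{\sigma_\alpha,t\}\quad(\alpha\notin G).
\]
The \emph{test at $t$} applies Lemma~\ref{lem:pivot} with $\tau(t)$ in place of $\sigma$. It passes if $|\bar s|\le2^\nu\tau(t)$. A round consists of the following steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:screen}. If it finds a point of $\cQ$, stop. Otherwise replace $G$ by $G\cap B$.
\item (Short round.) If the test passes at $0$, replace $\sigma$ by $C\tau(0)$.
\item (Long round.) Otherwise, obtain $t$ from Lemma~\ref{lem:param} on $[0,\max_\alpha\sigma_\alpha]$. Replace $\sigma$ by $C\tau(t)$, and reset $G$ to the set of all rows.
\end{enumerate}
We report that $\cQ$ is empty if $K$ rounds pass without stopping, or if a step cannot be carried out. The whole procedure is linear in $c$ and takes $r^{O(1)}$ operations. Any point it returns lies in $\cQ$.

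\begin{lemma}\label{lem:feasible}
If $\cQ$ is nonempty, the procedure returns a point of $\cQ$.
\end{lemma}
\begin{proof}
Fix $s^*\in\cQ$. If the test passes at $t$, then Lemma~\ref{lem:phi}(i) and (iii) show that every $s\in\cQ$ satisfies
\[
s\le\Phi(|\bar s|)\le2^\nu\Phi(\tau(t))\le C\tau(t).
\]
By continuity, the same bound holds at limits of passing points. So both updates preserve $\cQ\subset[0,\sigma]$. Moreover, $\sigma$ is always a value of $\Phi$, so the updated vector is at most $C\Phi(\sigma)\le CH^2\sigma$.

If the test fails at $t$, then Lemma~\ref{lem:pivot}(ii) gives a row with $s_\alpha^*>\tau_\alpha(t)\ge\delta_\alpha(t)$. Since $s^*\le\sigma$, this row is not in $G$, and the test cannot fail at $t=\max_\alpha\sigma_\alpha$. Thus step 3 can be carried out. Passing to a limit of failing points, each long round has a row $\alpha\notin G$ such that $s^*_\alpha>0$ and, for the updated $\sigma$, $s_\alpha^*\ge\sigma_\alpha/C$. Mark this row.

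In all later rounds up to the $K$-th, a marked row satisfies $s_\alpha^*\ge\theta\sigma_\alpha>0$. By Lemma~\ref{lem:screen}(i), it never leaves $G$ again. Each long round therefore marks a new row, and there are at most $r$ long rounds.

After a short round, the updated vector $\hat\sigma=\Phi(C\sigma^G)$ satisfies $\hat\sigma^G\ge C\sigma^G$, and hence $\hat\sigma\le\Phi(\hat\sigma^G)$. By Lemma~\ref{lem:screen}(ii), the next round either stops or finds a set $B$ that does not contain $G$. In the latter case $G$ shrinks. So at most $r+1$ rounds are completed after a reset, up to and including the next long round. In total, at most $(r+1)^2<K$ rounds are completed without stopping.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The solution $x^*$ of \eqref{eq:linear} lies in $(0,1]^n$ by Lemma~\ref{lem:comparison}. For $\alpha\in\cP_i$, set $i(\alpha)=i$, $q_{\alpha j}=p_{\alpha j}$ for $j\notin\{0,i\}$, and $q_{\alpha0}=1-\sum_jp_{\alpha j}>0$. Add one row at vertex $0$, with all weights equal to one and right side $-t$. The resulting graph is strongly connected. With the normalization $x_0=0$, the system $\mathcal Lx\ge c$ reads
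\[
x_i\ge c_\alpha+\sum_jp_{\alpha j}x_j\quad(\alpha\in\cP_i),\qquad\sum_jx_j\le t.
\]
The first group of inequalities implies $x\ge x^*$. Indeed, a negative minimum of $x-x^*$ at row $i$ would contradict $x_i-x_i^*\ge\sum_jp_{\alpha j}(x_j-x_j^*)$ for an optimal $\alpha\in\cP_i$, since $\sum_jp_{\alpha j}<1$.

Hence the system is feasible exactly when $t\ge t^*=\sum_jx_j^*\in(0,n]$, and at $t=t^*$ its only solution is $x^*$. Apply Lemma~\ref{lem:param} on $[0,n]$, using the procedure of Lemma~\ref{lem:feasible} as the test. This finds $t^*$. One more run at $t^*$ gives $\mathcal Lx^*-c$, and Gaussian elimination recovers $x^*$.
\end{proof}

\end{document}
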